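\documentclass[a4paper]{article}

\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\newcommand{\bR}{\mathbb{R}}
\newcommand{\PR}{\mathbb{P}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\br}{\overline{r}}
\newcommand{\bv}{\overline{v}}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}

\title{A short proof of flux large deviations for mean-field jump processes via linear forward equations}
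\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give an elementary, self-contained proof of Kraaij's large deviation principle for the empirical measure and flux of mean-field jump processes with fast periodic rates. The boundary of the simplex is handled by a single approximation, which rests on the fact that the forward equation of a Markov chain preserves positivity and mass. We also give an independent one-page proof of the comparison principle from which the result was originally derived.
\end{abstract}

\section{Introduction}

Mean-field jump processes on a finite set are basic models for spin systems and for large networks. In the version studied here, $n$ particles live on $\{1,\dots,q\}$, and a particle at $a$ moves to $b$ at rate $r^n_{ab}(t,\mu^n(t))$, where $\mu^n(t)$ is the empirical measure. The rates are periodic in $t$, with a period that vanishes as $n\to\infty$. The empirical flux $w^n_{ab}(t)$ is the number of jumps from $a$ to $b$ up to time $t$, divided by $n$.

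Kraaij \cite{Kr21} proved that a large deviation principle at time $0$, with any good rate function $I_0$, extends to one for the trajectories of $(\mu^n,w^n)$, with rate function
\begin{equation*}
I_0(\mu(0),w(0))+\int_0^\infty\sum_{a\neq b}S\big(\dot w_{ab}\,\big|\,\mu_a\br_{ab}(\mu)\big)\dd t,
\qquad S(j\,|\,v)=j\log\frac jv-j+v .
\end{equation*}
Here $\br$ is the limiting rate averaged over a period. Each $\br_{ab}$ is assumed to be either identically zero or bounded away from zero.

\smallskip

The obstacle to a direct proof is that $\mu_a\br_{ab}(\mu)$ vanishes on the boundary of the simplex, where the change of measure that follows a given trajectory becomes singular. The usual remedy is to push the trajectory into the interior. That is not possible here: the starting point cannot be moved, because $I_0$ is arbitrary, and the allowed jumps need not lead from it to the interior. We proceed instead from three observations.
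\begin{enumerate}[(1)]
\item\label{item:tilt} Multiplying the rates by $k_{ab}(t)/\br_{ab}(\mu)$, with $k_{ab}$ continuous and positive on the allowed bonds, is a bounded tilt on the whole simplex. The tilted limit equation $\dot w_{ab}=\mu_ak_{ab}$ is \emph{linear}. This gives the lower bound at its solutions, whether or not they touch the boundary.
\item\label{item:lift} These solutions approximate every trajectory of finite action \emph{with the same starting point}. Add a small mass to every site, read off the rates $k$ from the lifted trajectory, and solve the linear equation from the original starting point. The solution stays below the lifted trajectory and differs from it by exactly the added mass.
\item\label{item:compact} One deterministic compactness lemma gives the upper bound for closed sets, the compactness of the level sets, and the law of large numbers needed in \ref{item:tilt}.
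\end{enumerate}
Periodicity is used once, in a Riemann sum.

\smallskip

We now relate this argument to earlier work. The proof in \cite{Kr21} builds on \cite{Kr16} and on the non-linear semigroup theory of Feng and Kurtz \cite{FK06}. It combines a comparison principle, convergence of generators with an oscillating corrector, exponential tightness and a control representation of the limiting semigroup. The method was extended to slow-fast systems in \cite{KS20}. Our proof of the large deviation principle uses none of these four steps, and it quotes no theorem of large deviation theory.

Several probabilistic proofs are known under other hypotheses. Following Dawson and G\"artner \cite{DG87}, the papers \cite{Le95,BS12} compare with independent particles by means of Sanov's theorem and Varadhan's lemma. Fluxes of independent particles are treated in \cite{Re18}. Dupuis, Ramanan and Wu \cite{DRW16} assume a form of ergodicity, Yasodharan and Sundaresan \cite{YS22} assume irreducibility, and Agazzi, Andreis, Patterson and Renger \cite{AAPR22} assume that there are sequences of jumps which escape from the boundary. Closest to our proof is that of Patterson and Renger \cite{PR18}, who also tilt the fluxes. They use four successive approximation lemmas, and assume monotone rates and a convex, continuous $I_0$. These last four papers cover simultaneous jumps or a fast random environment, which we do not.

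Much of what we use is classical. For tilting we refer to \cite{SW95}. The dual formula for the action, and its proof in the second half of Lemma \ref{lemma:compactness}, are as in \cite[Section 3.1]{PR18}. Obtaining the lower bound from the upper bound and uniqueness for a tilted equation is an idea found in Puhalskii's method of stochastic exponentials \cite{Pu94}, which \cite{YS22} applies with state-dependent tilts. Dividing a regularized flux by a strictly positive density is a familiar device for continuity equations \cite[Chapter 8]{AGS08}. Our contribution is the comparison with the lifted trajectory in \ref{item:lift}, and the arrangement of the remaining steps around \ref{item:compact}.

\smallskip

The comparison principle is a main result of \cite{Kr21} in its own right, so we reprove it as well. We double the variables \cite{CIL92} and keep two ideas of Kraaij: a one-sided penalty for the measures \cite{Kr16}, and a separate, weaker penalty for the fluxes \cite{Kr21}. An exponential one-sided penalty and a linear containment term reduce the proof to one inequality per bond. The convexity argument and the induction over bonds along subsequences are no longer needed.

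\smallskip

Section \ref{section:preliminaries} fixes notation and Section \ref{section:results} states the two theorems. In Section \ref{section:reduction} we reduce the large deviation principle to four propositions, which are proven in Sections \ref{section:approximation} and \ref{section:bounds}. Section \ref{section:comparison}, on the comparison principle, is independent of Sections \ref{section:reduction}--\ref{section:bounds}.

\section{Preliminaries}\label{section:preliminaries}

Let $\cP\subseteq\bR^q$ be the set of probability vectors, $q\ge2$, and let $\cP_n=\cP\cap n^{-1}\mathbb Z^q$. Let $\Gamma$ be the set of bonds, that is, of ordered pairs $ab$ of distinct sites, and put $E=\cP\times(\bR^+)^\Gamma$. We write $|\cdot|$ for the $\ell^1$ norm, $|\cdot|_2$ for the Euclidean norm, $\|\cdot\|$ for the supremum norm, and $\|z\|_T=\sup_{t\le T}|z(t)|$. Define $B:\bR^\Gamma\to\bR^q$ by $(Bj)_a=\sum_{b\ne a}(j_{ba}-j_{ab})$.

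The space $D_E(\bR^+)$ of c\`adl\`ag trajectories carries the Skorokhod topology. Recall that locally uniform convergence implies convergence in this topology. A trajectory $z=(\mu,w)$ is \emph{admissible} if every $w_{ab}$ is non-decreasing and
\begin{equation*}
\mu(t)=\mu(0)+B(w(t)-w(0))\qquad\text{for all }t .
\end{equation*}

\subsection{Large deviations}

A \emph{good rate function} on a Polish space is a map $I$ into $[0,\infty]$ with compact sublevel sets. Probability measures $P_n$ satisfy the \emph{large deviation principle} with rate function $I$ if, for closed $F$ and open $U$,
\begin{equation*}
\limsup_n\frac1n\log P_n[F]\le-\inf_FI,\qquad\liminf_n\frac1n\log P_n[U]\ge-\inf_UI .
\end{equation*}
Our rate functions are built from
\begin{equation}\label{eqn:S}
S(j\,|\,v):=\sup_{p\in\bR}\big\{pj-(e^p-1)v\big\},\qquad j\in\bR,\ v\ge0 .
\end{equation}
This equals $j\log(j/v)-j+v$ if $j,v>0$, equals $v$ if $j=0$, and is infinite otherwise. The function $S$ is non-negative, is homogeneous of degree one, and vanishes only if $j=v$.

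\subsection{Jump processes and their tilts}

An \emph{intensity} is a measurable map $v:\bR^+\times\cP\to(\bR^+)^\Gamma$ such that $v_{ab}(t,\mu)=0$ if $\mu_a=0$, and such that $|v(t,\mu)|$ is bounded by a locally integrable function of $t$. An \emph{$n$-process with intensity $v$} is a Markov process on $\cP_n\times(\bR^+)^\Gamma$ that jumps by $n^{-1}(\delta_b-\delta_a,\delta_{ab})$ at rate $nv_{ab}(t,\mu)$. It does not explode, and its trajectories are admissible. The \emph{action} of $z$ is
\begin{equation*}
J_v(z):=\int_0^\infty\sum_{ab\in\Gamma}S\big(\dot w_{ab}(t)\,\big|\,v_{ab}(t,\mu(t))\big)\dd t
\end{equation*}
if $z$ is admissible and absolutely continuous on bounded intervals, and $J_v(z):=\infty$ otherwise.

A \emph{tilt} is a bounded measurable map $g:\bR^+\times\cP\to\bR^\Gamma$ that vanishes for large $t$. For admissible $z$ put
\begin{equation*}
G^g_v(z):=\sum_{ab\in\Gamma}\left[\int_{(0,\infty)}g_{ab}(t,\mu(t-))\dd w_{ab}(t)-\int_0^\infty\big(e^{g_{ab}(t,\mu(t))}-1\big)v_{ab}(t,\mu(t))\dd t\right].
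\end{equation*}
By \eqref{eqn:S} we have $G^g_v\le J_v$. The next lemma is the Girsanov formula for jump processes.

\begin{lemma}\label{lemma:tilt}
Let $P$ be the law of an $n$-process with intensity $v$, and let $g$ be a tilt. Then $\exp(nG^g_v)\,P$ is the law of the $n$-process with the same initial law and intensity $e^gv:=(e^{g_{ab}}v_{ab})_{ab}$. In particular, $P[G^g_v>y\,|\,z(0)]\le e^{-ny}$ for all $y\in\bR$.
\end{lemma}

\begin{proof}
Take any $T$ beyond which $g$ vanishes. Given $z(0)$, the probability that the jumps in $[0,T]$ occur exactly at the times $t_1<\dots<t_m$, across the bonds $a_1b_1,\dots,a_mb_m$, has density
\begin{equation*}
\exp\left\{-n\int_0^T|v(t,\mu(t))|\dd t\right\}\prod_{i=1}^mn\,v_{a_ib_i}(t_i,\mu(t_i-)).
\end{equation*}
Multiplication by $\exp(nG^g_v)$ replaces $v$ by $e^gv$ in this expression. The last claim is Markov's inequality.
\end{proof}

\subsection{Viscosity solutions}

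We use the definitions of \cite{Kr21}. Let $H:\mathcal D(H)\subseteq C_b(E)\to C_b(E)$, $\lambda>0$ and $h\in C_b(E)$. A bounded upper semi-continuous function $u$ is a \emph{subsolution} of $f-\lambda Hf=h$ if each $f\in\mathcal D(H)$ admits points $x_m\in E$ with
\begin{equation*}
\lim_m(u-f)(x_m)=\sup_E(u-f),\qquad\lim_m(u-\lambda Hf-h)(x_m)\le0 .
\end{equation*}
A bounded lower semi-continuous function is a \emph{supersolution} if the same holds with $\inf$ and $\ge$ in place of $\sup$ and $\le$. The space $C_c^\infty(E)$ consists of the restrictions to $E$ of smooth, compactly supported functions on $\bR^q\times\bR^\Gamma$.

\section{Main results}\label{section:results}

\subsection{Large deviations for fast periodic rates}

Let $Z^n=(\mu^n,w^n)$ be the measure-flux pair of the introduction. The rates $r^n_{ab}(t,\mu)\ge0$ are defined for $\mu\in\cP_n$ and are measurable in $t$. As there are $n\mu_a$ particles at $a$, the pair $Z^n$ is an $n$-process with intensity $v^n_{ab}(t,\mu):=\mu_ar^n_{ab}(t,\mu)$.

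\begin{assumption}\label{assumption:rates}
There are $T_0>0$, $\gamma_n\to\infty$ and $r:[0,T_0]\times\cP\to(\bR^+)^\Gamma$ such that:
\begin{enumerate}[(a)]
\item $r^n$ is periodic in $t$ with period $\tau_n:=T_0/\gamma_n$;
\item $\kappa_n:=\sup_{s\le T_0}\sup_{\mu\in\cP_n}|r^n(s/\gamma_n,\mu)-r(s,\mu)|\to0$;
\item each component of $\br(\mu):=T_0^{-1}\int_0^{T_0}r(s,\mu)\dd s$ is identically zero or has a positive infimum;
\item $r$ is measurable in $s$ and continuous in $\mu$, and $R(s):=\max_\mu|r(s,\mu)|$ is integrable.
\end{enumerate}
\end{assumption}

By (d), $\br$ is continuous. We write $\Gamma_+$ for the set of bonds with $\br_{ab}>0$, and $\bv_{ab}(\mu):=\mu_a\br_{ab}(\mu)$.

\begin{theorem}[cf.\ {\cite[Theorem 3.3]{Kr21}}]\label{theorem:ldp}
Let Assumption \ref{assumption:rates} hold, and let $Z^n(0)$ satisfy the large deviation principle on $E$ with a good rate function $I_0$. Then $Z^n$ satisfies the large deviation principle on $D_E(\bR^+)$ with the good rate function $I(z)=I_0(z(0))+J_{\bv}(z)$. That is,
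\begin{equation*}
I(\mu,w)=I_0(\mu(0),w(0))+\int_0^\infty\sum_{ab\in\Gamma}S\big(\dot w_{ab}(t)\,\big|\,\mu_a(t)\br_{ab}(\mu(t))\big)\dd t
\end{equation*}
if $(\mu,w)$ is absolutely continuous on bounded intervals with $\dot\mu=B\dot w$, and $I(\mu,w)=\infty$ otherwise.
\end{theorem}

\begin{remark}
The hypotheses of \cite{Kr21} are (a)--(c) and a Lipschitz bound on $r^n(t,\cdot)$ that is uniform in $n$ and $t$. They imply (d). Indeed, by (b) the Lipschitz bound passes to $r(s,\cdot)$ on the rational points of $\cP$. At the other points, about which (b) says nothing, $r(s,\cdot)$ is understood to be the continuous extension; this is implicit in \cite{Kr21}, where the averaged kernel is continuous. Then $R(s)\le|r(s,\delta_1)|+\text{const}$, which is integrable because $\br$ is finite. So Theorem \ref{theorem:ldp} contains the theorem of \cite{Kr21}. That the Lipschitz bound is not essential was already pointed out in \cite[Remark 3.5]{Kr21}.
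\end{remark}

\subsection{The comparison principle}

\begin{theorem}[cf.\ {\cite[Theorem 3.8]{Kr21}}]\label{theorem:comparison}
Let $v:\cP\to(\bR^+)^\Gamma$ be continuous and of the form $v_{ab}(\mu)=v^\dagger_{ab}(\mu_a)v^\ddagger_{ab}(\mu)$, with $v^\dagger_{ab}\ge0$ non-decreasing and $v^\ddagger_{ab}>0$ continuous. Let $H$ be an operator whose domain contains $C_c^\infty(E)$, and which acts there as $Hf(x)=\cH(x,\nabla f(x))$ with
\begin{equation*}
\cH((\mu,w),p)=\sum_{ab\in\Gamma}v_{ab}(\mu)\big[\exp\{p_b-p_a+p_{ab}\}-1\big].
\end{equation*}
Let $\lambda>0$ and $h\in C_b(E)$. If $u_1$ is a subsolution and $u_2$ a supersolution of $f-\lambda Hf=h$, then $u_1\le u_2$.
\end{theorem}

Every proper kernel in the sense of \cite{Kr21} has this form; for a component that vanishes identically take $v^\dagger_{ab}=0$ and $v^\ddagger_{ab}=1$. Since the $p_a$ enter only through their differences, $Hf$ does not depend on how $f$ is extended outside $E$.

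\section{Large deviations via linear forward equations}\label{section:reduction}

\subsection{Averaged intensities and linear trajectories}

The upper bound will be applied both to $Z^n$ and to its tilts. We therefore isolate the property of the intensities that it needs.

\begin{definition}
Let $v$ be a bounded intensity that is continuous in $\mu$. Intensities $v^n$ \emph{average to} $v$ if:
\begin{enumerate}[label=(A\arabic*)]
\item\label{A1} there are functions $R_n$ and a constant $K$ such that $|v^n(t,\mu)|\le R_n(t)$ and $\limsup_n\int_s^tR_n\le K(t-s)$ for all $s<t$;
\item\label{A2} for every $T$, if c\`adl\`ag paths $\nu^n:[0,T]\to\cP$ converge uniformly to a continuous path $\nu$, then $\int_0^Tv^n(t,\nu^n(t))\dd t\to\int_0^Tv(t,\nu(t))\dd t$.
\end{enumerate}
\end{definition}

Property \ref{A2} also applies along subsequences, as the missing terms can be set equal to $\nu$. The constant sequence $v^n=v$ averages to $v$ by dominated convergence.

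\begin{definition}
Let $k:[0,T]\to\bR^\Gamma$ be continuous, with $k_{ab}>0$ for $ab\in\Gamma_+$ and $k_{ab}=0$ otherwise. The \emph{linear trajectory} on $[0,T]$ with rates $k$ and starting point $x\in E$ is the unique solution of
\begin{equation}\label{eqn:linear}
\dot w_{ab}=\mu_ak_{ab},\qquad\dot\mu=B\dot w,\qquad(\mu(0),w(0))=x .
\end{equation}
\end{definition}

The equation for $\mu$ alone is the forward equation of the Markov chain with rates $k$,
\begin{equation}\label{eqn:forward}
\dot\mu_a=\sum_{b\ne a}(\mu_bk_{ba}-\mu_ak_{ab}).
\end{equation}
It preserves non-negativity and total mass. In particular, linear trajectories stay in $E$ and are admissible. We write $J_T$ for the action $J_{\bv}$ with the time integral restricted to $[0,T]$.

\subsection{Reduction to four propositions}

For $\mu\notin\cP_n$ we set $r^n(t,\mu):=r(\gamma_nt\bmod T_0,\mu)$. This does not affect $Z^n$, and it defines the intensity of $Z^n$ on all of $\cP$.

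\begin{proposition}[Averaging]\label{prop:averaging}
Under Assumption \ref{assumption:rates}, the intensities of $Z^n$ average to $\bv$.
\end{proposition}

\begin{proposition}[Upper bound]\label{prop:upper}
Let $v^n$ be any intensities that average to some $v$, and let $P_n$ be the law of an $n$-process with intensity $v^n$. Suppose that the initial laws satisfy the large deviation upper bound with a good rate function $I_0$, and put $I(z)=I_0(z(0))+J_v(z)$.
\begin{enumerate}[(a)]
\item $I$ is a good rate function.
\item If $A$ is measurable and $\limsup_n\frac1n\log P_n[A]=-c>-\infty$, then some $z$ with $I(z)\le c$ is a locally uniform limit of elements of $A$.
\end{enumerate}
\end{proposition}

\begin{proposition}[Lower bound]\label{prop:lower}
In the setting of Theorem \ref{theorem:ldp}, let $\zeta$ be a linear trajectory on $[0,T]$ and let $\delta>0$. Then
\begin{equation*}
\liminf_n\frac1n\log\PR\big[\|Z^n-\zeta\|_T<\delta\big]\ge-I_0(\zeta(0))-J_T(\zeta).
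\end{equation*}
\end{proposition}

\begin{proposition}[Approximation]\label{prop:approximation}
If $J_{\bv}(z)<\infty$ and $T>0$, there are linear trajectories $z^\eps$ on $[0,T]$ with
\begin{equation*}
z^\eps(0)=z(0),\qquad\lim_{\eps\downarrow0}\|z^\eps-z\|_T=0,\qquad\limsup_{\eps\downarrow0}J_T(z^\eps)\le J_T(z).
\end{equation*}
\end{proposition}

\begin{proof}[Proof of Theorem \ref{theorem:ldp}]
Propositions \ref{prop:averaging} and \ref{prop:upper} show that $I$ is good and give the upper bound for closed sets. Let $U$ be open and let $z\in U$ with $I(z)<\infty$. For some $T$ and $\delta>0$, the set $U$ contains every $z'$ with $\|z'-z\|_T<2\delta$. For small $\eps$ it therefore contains every $z'$ with $\|z'-z^\eps\|_T<\delta$, where $z^\eps$ is given by Proposition \ref{prop:approximation}. Proposition \ref{prop:lower} now yields
\begin{equation*}
\liminf_n\frac1n\log\PR[Z^n\in U]\ge-I_0(z(0))-\limsup_{\eps\downarrow0}J_T(z^\eps)\ge-I(z).\qedhere
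\end{equation*}
\end{proof}

\section{Construction of the approximating trajectories}\label{section:approximation}

This is the only place where the boundary of the simplex plays a role in the proof of Theorem \ref{theorem:ldp}. All integrals in this section are over $[0,T]$.

\begin{proof}[Proof of Proposition \ref{prop:approximation}]
Write $z=(\mu,w)$ and $j=\dot w$. Since the action is finite, $j_{ab}=0$ almost everywhere on $\{\mu_a=0\}$, and $j_{ab}=0$ almost everywhere if $ab\notin\Gamma_+$. For $ab\in\Gamma_+$ we have
\begin{equation}\label{eqn:expansion}
S\big(j_{ab}\,\big|\,\mu_a\br_{ab}(\mu)\big)=j_{ab}\log j_{ab}+j_{ab}\log\frac1{\mu_a}-j_{ab}\big(1+\log\br_{ab}(\mu)\big)+\mu_a\br_{ab}(\mu),
\end{equation}
where the first two terms are zero if $j_{ab}=0$. These two terms are bounded below and the last two are integrable. Hence all four are integrable.

Let $0<\eps\le1/3$. Put $j^\eps_{ab}=0$ for $ab\notin\Gamma_+$, and choose continuous $j^\eps_{ab}>0$ for $ab\in\Gamma_+$ such that
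\begin{equation}\label{eqn:smoothing}
\int|j^\eps-j|\le\eps,\qquad\int j^\eps_{ab}\log j^\eps_{ab}\le\int j_{ab}\log j_{ab}+\eps .
\end{equation}
To do so, truncate $j_{ab}$ to $[1/m,m]$ with $m$ large, and approximate the result almost everywhere by continuous functions with values in $[1/m,m]$. Dominated convergence applies to both operations.

\smallskip

\textit{Step 1: the lifted trajectory.} Define
\begin{equation*}
\rho(t):=\mu(0)+(2\eps,\dots,2\eps)+B\int_0^tj^\eps(s)\dd s,\qquad k_{ab}:=\frac{j^\eps_{ab}}{\rho_a}.
\end{equation*}
By \eqref{eqn:smoothing},
\begin{equation}\label{eqn:lift}
\mu_a+\eps\le\rho_a\le\mu_a+3\eps ,
\end{equation}
so $k$ is well defined and continuous. Let $z^\eps=(\mu^\eps,w^\eps)$ be the linear trajectory with rates $k$ that starts at $z(0)$.

\smallskip

\textit{Step 2: convergence.} Both $\rho$ and $\mu^\eps$ solve \eqref{eqn:forward}. So does $\rho-\mu^\eps$, which starts at $(2\eps,\dots,2\eps)$. Therefore
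\begin{equation*}
0\le\rho_a-\mu^\eps_a\le2q\eps .
\end{equation*}
Together with \eqref{eqn:lift}, this shows that $\mu^\eps\to\mu$ uniformly, and that $\theta_a:=\mu^\eps_a/\rho_a$ lies in $[0,1]$ and tends to $1$ wherever $\mu_a>0$. As $\dot w^\eps_{ab}=\theta_aj^\eps_{ab}$, dominated convergence gives
\begin{equation*}
\int|\dot w^\eps_{ab}-j_{ab}|\le\eps+\int(1-\theta_a)j_{ab}\to0 .
\end{equation*}
Hence $\|z^\eps-z\|_T\to0$.

\smallskip

\textit{Step 3: the action.} Bonds outside $\Gamma_+$ contribute nothing. For $ab\in\Gamma_+$, homogeneity of $S$ gives
\begin{equation*}
S\big(\dot w^\eps_{ab}\,\big|\,\mu^\eps_a\br_{ab}(\mu^\eps)\big)=\theta_aS\big(j^\eps_{ab}\,\big|\,\rho_a\br_{ab}(\mu^\eps)\big)\le S\big(j^\eps_{ab}\,\big|\,\rho_a\br_{ab}(\mu^\eps)\big).
\end{equation*}
Expand the right-hand side into four terms as in \eqref{eqn:expansion} and integrate. The first term is controlled by \eqref{eqn:smoothing}. The last two converge to their counterparts in \eqref{eqn:expansion}, because $j^\eps\to j$ in $L^1$, both $\rho$ and $\mu^\eps$ tend to $\mu$ uniformly, and $\br_{ab}$ is continuous and positive. For the second term, \eqref{eqn:lift} gives $\rho_a\ge\mu_a$ and $|\log\rho_a|\le\log(1/\eps)$, so that
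\begin{equation*}
\int j^\eps_{ab}\log\frac1{\rho_a}\le\int j_{ab}\log\frac1{\mu_a}+\eps\log\frac1\eps .
\end{equation*}
Thus $\limsup_{\eps\downarrow0}J_T(z^\eps)\le J_T(z)$.
\end{proof}

\section{Averaging, the upper bound and the lower bound}\label{section:bounds}

\subsection{Averaging of the periodic rates}

\begin{proof}[Proof of Proposition \ref{prop:averaging}]
Property \ref{A1} holds with $R_n(t)=R(\gamma_nt\bmod T_0)+\kappa_n$ and $K=T_0^{-1}\int_0^{T_0}R$, since $\int_s^tR_n\le(t-s+\tau_n)(K+\kappa_n)$. For \ref{A2}, write each time as $t_i=i\tau_n+s/\gamma_n$ with an integer $i\ge0$ and a phase $s\in[0,T_0)$. By periodicity,
\begin{equation*}
\int_0^Tv^n_{ab}(t,\nu^n(t))\dd t=\frac1{T_0}\int_0^{T_0}\Big[\tau_n\sum_{i:\,t_i\le T}\nu^n_a(t_i)\,r^n_{ab}\big(s/\gamma_n,\nu^n(t_i)\big)\Big]\dd s .
\end{equation*}
For fixed $s$, the bracket differs by $o(1)$ from a Riemann sum for $\int_0^T\nu_a(t)r_{ab}(s,\nu(t))\dd t$, whose integrand is continuous. For large $n$ the bracket is at most $(T+1)(R(s)+1)$. Dominated convergence and Fubini's theorem give the limit $\int_0^T\bv_{ab}(\nu(t))\dd t$.
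\end{proof}

\subsection{Compactness and the upper bound}

Let $\cG$ be the countable set of tilts $g(t)=\sum_{i=1}^mp^i\one_{(t_{i-1},t_i]}(t)$ with rational times $t_i$ and rational vectors $p^i\in\bR^\Gamma$.

\begin{lemma}\label{lemma:compactness}
Let $v^n$ average to $v$ and let $c\in\bR$. Let $z^n$, for $n$ in an infinite set, be admissible trajectories such that $z^n(0)$ converges and
\begin{equation*}
\limsup_nG^g_{v^n}(z^n)\le c\qquad\text{for every }g\in\cG .
\end{equation*}
Then a subsequence converges locally uniformly to some $z$ with $J_v(z)\le c$.
\end{lemma}

\begin{proof}
In this proof $(\mu^n,w^n)$ denotes $z^n$. Take $g_{ab}=\theta\one_{(s,t]}$ for all bonds, with rational $\theta>0$ and $0\le s<t$. By \ref{A1},
\begin{equation*}
\limsup_n|w^n(t)-w^n(s)|\le\frac{c+K(e^\theta-1)(t-s)}\theta .
\end{equation*}
So a subsequence of $w^n$ converges at all rational times. Taking $\theta$ large and then $t-s$ small, we see that the limit is uniformly continuous, and hence extends to a continuous function $w$. As the $w^n_{ab}$ are monotone, the convergence is locally uniform. By admissibility, $z^n$ converges locally uniformly to a continuous admissible $z=(\mu,w)$. By \ref{A2},
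\begin{equation}\label{eqn:dual}
G^g_v(z)\le c
\end{equation}
for all $g\in\cG$.

Let $g=g(t)$ be a bounded Borel function that vanishes outside $(0,T]$, with $T$ an integer. Almost everywhere for the measure $\mathrm dt+\sum_{ab}\mathrm dw_{ab}$, it is the limit of a uniformly bounded sequence in $\cG$ that vanishes outside $(0,T]$. So \eqref{eqn:dual} holds for this $g$ as well. The choice $g_{ab}=\theta\one_N$, with $N$ Lebesgue null and $\theta\to\infty$, shows that $w$ is absolutely continuous on $[0,T]$. Finally, on $(0,T]$ let $g_{ab}$ be $\log(\dot w_{ab}/v_{ab}(\cdot,\mu))$ truncated to $[-m,m]$, with $0/0:=1$. Then \eqref{eqn:dual} reads
\begin{equation*}
\int_0^T\sum_{ab\in\Gamma}\max_{|p|\le m}\big\{p\,\dot w_{ab}(t)-(e^p-1)v_{ab}(t,\mu(t))\big\}\dd t\le c .
\end{equation*}
Let $m,T\to\infty$. Monotone convergence and \eqref{eqn:S} give $J_v(z)\le c$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:upper}]
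(a) Let $I(z^n)\le c<\infty$. Along a subsequence $z^n(0)\to x$, and $\limsup_nJ_v(z^n)\le c-I_0(x)$ because $I_0$ is lower semi-continuous. As $G^g_v\le J_v$, Lemma \ref{lemma:compactness} with $v^n=v$ gives a limit point $z$ with $I(z)\le c$.

(b) Call a sequence of events $N_n$ \emph{negligible} if $\limsup_n\frac1n\log P_n[N_n]<-c$. The event $\{|z(0)|\ge M\}$ is negligible for some $M$, since $I_0$ is good. Next, let $V$ be the intersection of $E$ with a closed ball of rational centre and radius, let $g\in\cG$, and let $m\ge1$ be an integer. By Lemma \ref{lemma:tilt} and the upper bound for $P_n[z(0)\in V]$, the sequence
\begin{equation*}
\Big\{z(0)\in V,\ \ \inf_VI_0+G^g_{v^n}(z)>c+\tfrac1m\Big\}
\end{equation*}
is negligible, also if $\inf_VI_0=\infty$.

We have listed countably many negligible sequences. The union of the first $l$ of them is negligible and $A$ is not. So for arbitrarily large $n$ there is an admissible trajectory in $A$ outside this union. Letting $l\to\infty$, we obtain admissible $z^n\in A$, for $n$ in an infinite set, that eventually avoid each of the listed sequences.

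Along a subsequence $z^n(0)\to x$. For every $V$ that is a neighbourhood of $x$ in $E$ and every $g\in\cG$, we get $\inf_VI_0+\limsup_nG^g_{v^n}(z^n)\le c$. Shrinking $V$ to $x$ gives
\begin{equation*}
\limsup_nG^g_{v^n}(z^n)\le c-I_0(x),
\end{equation*}
and the case $g=0$ shows that $I_0(x)$ is finite. Lemma \ref{lemma:compactness} provides the required $z$.
\end{proof}

\subsection{The lower bound at linear trajectories}

\begin{proof}[Proof of Proposition \ref{prop:lower}]
Let $\zeta$ have rates $k$ and starting point $x$. We may assume that $I_0(x)<\infty$. By the lower bound at time $0$, we can let $\eta_n\to0$ so slowly that
\begin{equation}\label{eqn:initial}
\liminf_n\frac1n\log\PR\big[|Z^n(0)-x|<\eta_n\big]\ge-I_0(x).
\end{equation}
Let $P_n$ be the law of $Z^n$ conditioned on this event, and let $v^n$ be the intensity of $Z^n$. Define
\begin{equation*}
g_{ab}(t,\mu):=\log\frac{k_{ab}(t)}{\br_{ab}(\mu)}\quad\text{if }ab\in\Gamma_+\text{ and }t\le T,\qquad g_{ab}(t,\mu):=0\quad\text{otherwise}.
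\end{equation*}
This tilt is continuous on $[0,T]\times\cP$, and there $e^{g_{ab}}\bv_{ab}=\mu_ak_{ab}$ for every bond. By Lemma \ref{lemma:tilt}, $Q_n:=\exp(nG^g_{v^n})P_n$ is the law of an $n$-process with intensity $e^gv^n$.

Recall the Helly--Bray theorem: if non-decreasing functions $F_n$ on a compact interval converge pointwise to a continuous $F$, and measurable $f_n$ converge uniformly to a continuous $f$, then $\int f_n\dd F_n\to\int f\dd F$. By Proposition \ref{prop:averaging} it applies to $F_n(t)=\int_0^tv^n_{ab}(s,\nu^n(s))\dd s$, with $\nu^n$ as in \ref{A2}. Since $g$ is bounded and vanishes after time $T$, it follows that $e^gv^n$ averages to $e^g\bv$. Applying the theorem to the fluxes as well, we find for admissible $z^n$ that
\begin{equation}\label{eqn:continuity}
\|z^n-\zeta\|_T\to0\qquad\Longrightarrow\qquad G^g_{v^n}(z^n)\to G^g_{\bv}(\zeta)=J_T(\zeta).
\end{equation}
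The last equality holds because $\dot w_{ab}=e^{g_{ab}}\bv_{ab}$ along $\zeta$, so that $g_{ab}$ attains the supremum in \eqref{eqn:S}.

We claim that $Q_n[\|z-\zeta\|_T\ge\delta']\to0$ for every $\delta'>0$. The initial laws of $Q_n$ satisfy the upper bound with the rate function that is $0$ at $x$ and infinite elsewhere. If the claim fails, Proposition \ref{prop:upper}(b) with $c=0$ gives a trajectory $z$ with $z(0)=x$, $J_{e^g\bv}(z)=0$ and $\|z-\zeta\|_T\ge\delta'$. The first two properties say that $z$ solves \eqref{eqn:linear} on $[0,T]$. By uniqueness, this contradicts the third.

We can therefore choose $\delta_n\to0$ such that the sets $U_n:=\{z\text{ admissible}:\|z-\zeta\|_T<\delta_n\}$ satisfy $Q_n[U_n]\to1$. By \eqref{eqn:continuity},
\begin{equation*}
P_n[U_n]\ge\exp\Big\{-n\sup_{U_n}G^g_{v^n}\Big\}\,Q_n[U_n]=\exp\{-nJ_T(\zeta)+o(n)\}.
\end{equation*}
Combining this with \eqref{eqn:initial} proves the proposition.
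\end{proof}

This completes the proof of Theorem \ref{theorem:ldp}.

\section{Proof of the comparison principle}\label{section:comparison}

We first pass from the definition of viscosity solutions to its usual pointwise form.

\begin{lemma}\label{lemma:pointwise}
In the setting of Theorem \ref{theorem:comparison}, let $\phi$ be smooth on $\bR^q\times\bR^\Gamma$. If $u_1-\phi$ attains its maximum over $E$ at $x$, then $u_1(x)-h(x)\le\lambda\cH(x,\nabla\phi(x))$. If $u_2-\phi$ attains its minimum over $E$ at $y$, then $u_2(y)-h(y)\ge\lambda\cH(y,\nabla\phi(y))$.
\end{lemma}

\begin{proof}
Put $M=1+\sup u_1$. Adding a constant and $|\cdot-x|_2^2$ to $\phi$ does not change $\nabla\phi(x)$, so we may assume that $u_1-\phi\le M-|\cdot-x|_2^2$, with equality at $x$. Let $f=\chi\phi$, where $0\le\chi\le1$ is smooth, compactly supported and equal to $1$ near $x$. Then
\begin{equation*}
u_1-f=\chi(u_1-\phi)+(1-\chi)u_1\le M-\min\{1,|\cdot-x|_2^2\},
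\end{equation*}
with equality at $x$. The points $x_m$ in the definition of a subsolution thus satisfy $x_m\to x$ and $u_1(x_m)\to u_1(x)$, and the first claim follows. The second is symmetric.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theorem:comparison}]
Fix $\eps\in(0,1)$ and let $\alpha,\beta\ge1$. For $x=(\mu,w)$ and $y=(\hat\mu,\hat w)$ define
\begin{align*}
\Psi(x,y)&:=\frac1\alpha\sum_ae^{\alpha(\hat\mu_a-\mu_a)}+\frac\beta2|w-\hat w|_2^2,\\
\Phi(x,y)&:=u_1(x)-u_2(y)-\Psi(x,y)-\eps\sum_{ab\in\Gamma}w_{ab}.
\end{align*}
The function $\Phi$ is upper semi-continuous on $E^2$ and tends to $-\infty$ at infinity. From now on $(x,y)$ is a maximizer. Comparison with a diagonal point with zero flux gives $\Psi(x,y)+\eps|w|\le C:=2\|u_1\|+2\|u_2\|+q$. As $|\mu-\hat\mu|=2\sum_a(\hat\mu_a-\mu_a)^+$, this implies
\begin{equation*}
|w|\le\frac C\eps,\qquad|w-\hat w|_2\le\sqrt{\frac{2C}\beta},\qquad|\mu-\hat\mu|\le\frac{2q\log(C\alpha)}\alpha .
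\end{equation*}
In particular, $x$ and $y$ lie in a compact set that does not depend on $\alpha$ and $\beta$. By uniform continuity we can fix first $\beta$, and then $\alpha\ge q/\eps$, so large that
\begin{equation}\label{eqn:choice}
|h(x)-h(y)|\le\eps,\qquad|v(\mu)-v(\hat\mu)|\le\eps e^{-1-\sqrt{2C\beta}},\qquad v^\ddagger_{ab}(\mu)\le e^\eps v^\ddagger_{ab}(\hat\mu)\ \text{ for all }ab .
\end{equation}

The vector $p:=\nabla_x\Psi(x,y)=-\nabla_y\Psi(x,y)$ has components $p_a=-e^{\alpha(\hat\mu_a-\mu_a)}$ and $p_{ab}=\beta(w_{ab}-\hat w_{ab})\le\sqrt{2C\beta}$. Put $\xi_{ab}:=\exp\{p_b-p_a+p_{ab}\}$ and $\Sigma:=\sum_{ab}v_{ab}(\hat\mu)\xi_{ab}$. Lemma \ref{lemma:pointwise} gives
\begin{align}
u_1(x)-h(x)&\le\lambda\Big(e^\eps\sum_{ab\in\Gamma}v_{ab}(\mu)\xi_{ab}-|v(\mu)|\Big),\label{eqn:sub}\\
u_2(y)-h(y)&\ge\lambda\big(\Sigma-|v(\hat\mu)|\big).\label{eqn:super}
\end{align}
By \eqref{eqn:super} we have $\Sigma\le C':=\lambda^{-1}\|u_2-h\|+\max_\cP|v|$, a constant independent of $\eps$, $\alpha$ and $\beta$. We claim that for every bond
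\begin{equation}\label{eqn:bond}
v_{ab}(\mu)\xi_{ab}\le e^\eps v_{ab}(\hat\mu)\xi_{ab}+\eps .
\end{equation}
If $\mu_a\le\hat\mu_a$, this follows from the monotonicity of $v^\dagger_{ab}$ and the last bound in \eqref{eqn:choice}. If $\mu_a>\hat\mu_a$, then $-p_a\le1$ and $p_b\le0$. Hence $\xi_{ab}\le e^{1+\sqrt{2C\beta}}$, and \eqref{eqn:bond} follows from the middle bound in \eqref{eqn:choice}.

Insert \eqref{eqn:bond} into \eqref{eqn:sub} and subtract \eqref{eqn:super}. For every $x_0=(\mu^0,w^0)\in E$ we obtain
\begin{align*}
u_1(x_0)-u_2(x_0)-\eps-\eps|w^0|&\le\Phi(x_0,x_0)\le\Phi(x,y)\le u_1(x)-u_2(y)\\
&\le\eps+\lambda\big((e^{2\eps}-1)C'+q^2\eps e^\eps+\eps\big).
\end{align*}
Letting $\eps\downarrow0$ gives $u_1(x_0)\le u_2(x_0)$.
\end{proof}

\end{document}
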